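\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Orbit}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a uniform bound for power maps]{On the uniform
bound for exceptional linear subvarieties of power maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 11D45, 11D61}
\keywords{arithmetic dynamics, Mordell--Lang conjecture, unit equations}

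\begin{abstract}
Let $\phi$ be the $d^{\text{th}}$-power map on $\PP^n$, and let $P$ be
a point with multiplicatively independent coordinates. Silverman and
Viray bounded, in terms of $n$ alone, the number of linear subspaces
super-spanned by the orbit of $P$. Their proof combines the theorem of
Evertse, Schlickewei, and Schmidt on unit equations with a long
analysis of partitions of a symmetric group. We deduce their theorem
from the same input in less than a page, by reading a single exponent
in the ratio of two terms of one determinant. A second short argument
shows that it is enough to assume that no ratio of two coordinates of
$P$ is a root of unity.
\end{abstract}

\maketitle

\section{The Dynamical Mordell--Lang Problem for Linear Subspaces}

Faltings~\cite{Faltings} proved that a subvariety of a complex abelian
variety meets a finitely generated subgroup in finitely many cosets of
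subgroups. In the dynamical Mordell--Lang conjecture, the group is
replaced by an orbit
\[
  \Orbit_\phi(P)=\{\phi^m(P):m\ge0\}
\]
of a self-map $\phi$ of a complex variety. The prediction is that the
times at which the orbit visits a given subvariety make up a finite
set together with finitely many arithmetic progressions;
see~\cite{BGT}.

Silverman and Viray~\cite{SV} let the subvariety vary, and asked how
many linear subspaces of $\PP^n$ can carry an unexpected linear
relation among points of one orbit. In their terminology, $r+1$
distinct points \emph{super-span} a linear subspace $L$ of dimension
$r-1$ if any $r$ of them span $L$. The subspace $L$ is
\emph{exceptional} if it is super-spanned by points of
$\Orbit_\phi(P)$.

\begin{conjecture}[Silverman--Viray]
Let $\phi$ be an endomorphism of $\PP^n_\CC$ of degree $d\ge2$. For a
Zariski dense orbit of $\phi$, the number of exceptional subspaces is
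at most a constant depending on $n$ and $d$.
\end{conjecture}

Their main theorem \cite[Theorems~1.3 and~4.2]{SV} treats the power
map, with a constant that does not involve $d$. The purpose of this
note is to give it a short proof.

\begin{theorem}[Silverman--Viray]
\label{theorem:main}
Let $K$ be an algebraically closed field of characteristic~$0$, let
$n\ge1$ and $d\ge2$, and let
\[
  \phi\bigl([z_0,\ldots,z_n]\bigr)=[z_0^d,\ldots,z_n^d].
\]
Suppose that $P=[\alpha_0,\ldots,\alpha_n]\in\PP^n(K)$ has nonzero
coordinates and that $\alpha_1/\alpha_0,\ldots,\alpha_n/\alpha_0$ are
multiplicatively independent. Then the number of exceptional subspaces
for $\phi$ and $P$ is at most a constant depending only on $n$.
\end{theorem}

The hypothesis is the condition written $\mathcal{R}(P)=\{\mathbf0\}$
in~\cite{SV}. It holds in particular when $\alpha_0,\ldots,\alpha_n$
are themselves multiplicatively independent. The two companion results
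of~\cite{SV} also come out of our proof, as we show in
Section~\ref{section:intersection}.

\begin{corollary}
\label{corollary:main}
In the setting of Theorem~$\ref{theorem:main}$, there is a set
$S\subset\Orbit_\phi(P)$, of size bounded in terms of $n$ only, with
the following properties.
\begin{enumerate}
\item[\textup{(a)}] Any $n+1$ or fewer distinct points of
$\Orbit_\phi(P)\smallsetminus S$ are linearly independent.
\item[\textup{(b)}] Every linear subspace $L\subsetneq\PP^n$ satisfies
$\#\bigl(\Orbit_\phi(P)\cap L\bigr)\le\#S+\dim L+1$.
\end{enumerate}
\end{corollary}

In Section~\ref{section:relations}, which is not needed for these
results, we prove both of them again under the weaker hypothesis that
no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity.

Here is the idea of the proof of Theorem~\ref{theorem:main}. Instead of
counting linear relations, we count the individual points that take
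part in one. Suppose that $\phi^{m_0}(P)$ lies in the span of $r\le n$
other orbit points $\phi^{m_1}(P),\ldots,\phi^{m_r}(P)$, which are
independent. Some $r$ coordinates witness their independence, and this
leaves a spare coordinate, say $\alpha_0$. On these $r+1$ coordinates
the determinant of the $r+1$ points is zero, but its terms containing
$\alpha_0^{d^{m_0}}$ do not cancel among themselves. The unit equation
theorem then puts the ratio of one of these terms to one of the
remaining terms in a fixed finite set. The exponent of $\alpha_0$ in
that ratio is $d^{m_0}-d^{m_i}$ for some $i\ne0$, and this integer
determines $m_0$.

\section{Related Work on Determinants and Unit Equations}

The device of treating a vanishing determinant as a unit equation was
used by Evertse, Gy\H{o}ry, Stewart, and Tijdeman~\cite{EGST} to study
equations $ax+by=c$ having three solutions in $S$-units. Schlickewei
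and Viola~\cite{SchV} applied it to the determinants
$\det(\alpha_j^{y_i})$, where no ratio of two of the $\alpha_j$ is a
root of unity. They bounded uniformly the number of integer vectors
$(y_i)$, with one entry normalized to $0$, at which the determinant
vanishes while none of its proper minors does. Their exponents need
not be powers of $d$. However, super-spanning does not guarantee their
condition on minors, and we do not use their theorem.

The closest work is~\cite{SV}, which contains the only earlier proof of
Theorem~\ref{theorem:main} known to us. That proof counts whole tuples
$(m_0,\ldots,m_r)$. For every maximal minor of the matrix of iterates,
it fixes a partition of the symmetric group recording which subsums
vanish. These partitions define a map from tuples to a product of
projective spaces. The proof then compares tuples having the same
image, identifies the systems of partitions for which injectivity may
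fail, and excludes those systems by a rank argument.

We take three ideas from~\cite{SV}. The first is to apply the theorem
of Evertse, Schlickewei, and Schmidt~\cite{ESS} to a minor; this deep
theorem remains the one external input. The second is that a nonzero
difference of two powers of $d$ determines both powers
\cite[Lemma~4.6]{SV}. The third is that the terms through a given
matrix entry can sum to zero only if the cofactor of that entry
vanishes \cite[Lemma~4.13]{SV}. The last two facts are verified below
where they are used.

What is different here is that we bound one index $m_0$ at a time, and
choose the minor to suit that index. As a result there is no map to be
proved injective, no classification of partitions, and no compatibility
to be arranged between different minors.

\section{Exceptional Points and the Unit Equation}

From now on $K$ is algebraically closed of characteristic~$0$, the map
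$\phi$ is the $d^{\text{th}}$-power map with $d\ge2$, and
$P=[\alpha_0,\ldots,\alpha_n]$ has nonzero coordinates. We represent
$\phi^m(P)$ by the vector
\[
  v_m=\bigl(\alpha_0^{d^m},\ldots,\alpha_n^{d^m}\bigr)\in K^{n+1}.
\]
A quantity is called \emph{bounded} if it is at most a constant
depending only on $n$.

\begin{definition}
A point of $\Orbit_\phi(P)$ is \emph{exceptional} if it lies in the
linear span of at most $n$ other points of $\Orbit_\phi(P)$. We write
$S$ for the set of exceptional points.
\end{definition}

The following is \cite[Theorem~1.1]{ESS}, applied to the subgroup
$\Gamma^s$ of $(K^*)^s$, which has rank $s\rho$.

\begin{theorem}[Evertse--Schlickewei--Schmidt]
\label{theorem:ESS}
Let $\Gamma\subset K^*$ be a subgroup of finite rank $\rho$, and let
$a_1,\ldots,a_s\in K^*$. The equation
\[
  a_1x_1+\cdots+a_sx_s=1
\]
has at most $\exp\bigl((6s)^{3s}(s\rho+1)\bigr)$ solutions in
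$\Gamma^s$ that are \emph{nondegenerate}, meaning that no nonempty
subsum of the left-hand side is zero.
\end{theorem}

\section{Finiteness of the Set of Exceptional Points for the Power Map}
\label{section:proof}

\begin{theorem}
\label{theorem:points}
If $\alpha_1/\alpha_0,\ldots,\alpha_n/\alpha_0$ are multiplicatively
independent, then $\#S$ is bounded.
\end{theorem}

\begin{proof}
Consider the group
\[
  \Gamma=\bigl\{\pm\alpha_0^{e_0}\cdots\alpha_n^{e_n}:
     e_j\in\ZZ,\ e_0+\cdots+e_n=0\bigr\}.
\]
By hypothesis it has rank $n$, and each of its elements determines its
exponents $e_0,\ldots,e_n$. Let $E$ be the set of first coordinates of
the nondegenerate solutions in $\Gamma^s$ of the equations
\[
  x_1+\cdots+x_s=1,\qquad 1\le s<(n+1)!.
\]
By Theorem~\ref{theorem:ESS}, $\#E$ is bounded. Let $D\subset\ZZ$ be
the set of all exponents of all elements of $E$, and put
\[
  M=\bigl\{m\ge0: d^m-d^{m'}\in D
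     \text{ for some $m'\ge0$ with $m'\ne m$}\bigr\}.
\]
A nonzero integer $d^m-d^{m'}$ determines $m$ and $m'$: its sign tells
which of them is smaller, and the largest power of $d$ dividing it is
$d^{\min(m,m')}$. Hence
\[
  \#M\le\#D\le(n+1)\#E.
\]
It therefore suffices to show that $m_0\in M$ whenever $\phi^{m_0}(P)$
is exceptional.

So let $v_{m_0}$ lie in the span of $v_{m_1},\ldots,v_{m_r}$, where
$1\le r\le n$ and $m_0,\ldots,m_r$ are distinct. Taking $r$ minimal, we
may assume that $v_{m_1},\ldots,v_{m_r}$ are independent. After
renumbering the coordinates, which does not change $D$, we then have
\[
  \Delta:=\det\bigl(\alpha_j^{d^{m_i}}\bigr)_{1\le i,j\le r}\ne0.
\]
On the other hand $v_{m_0},\ldots,v_{m_r}$ are dependent, so
\begin{equation}
  \label{eqn:det}
  0=\det\bigl(\alpha_j^{d^{m_i}}\bigr)_{0\le i,j\le r}
   =\sum_\sigma u_\sigma,
  \qquad
  u_\sigma=\sgn(\sigma)\prod_{j=0}^r\alpha_j^{d^{m_{\sigma(j)}}},
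\end{equation}
where $\sigma$ runs over the permutations of $\{0,\ldots,r\}$. The
$u_\sigma$ all have the same total degree in the $\alpha_j$, so their
ratios lie in $\Gamma$.

Split~\eqref{eqn:det} into minimal nonempty vanishing subsums. The
terms with $\sigma(0)=0$ add up to $\alpha_0^{d^{m_0}}\Delta\ne0$, so
they do not form a union of these subsums. Thus one of the subsums
contains terms $u_\sigma$ and $u_\tau$ with $\sigma(0)=0$ and
$\tau(0)\ne0$. Dividing this subsum by $-u_\tau$ gives, by minimality,
a nondegenerate solution of $x_1+\cdots+x_s=1$ with $s<(n+1)!$ and
$x_1=-u_\sigma/u_\tau$. Hence $-u_\sigma/u_\tau\in E$. Reading off its
exponent of $\alpha_0$, we obtain
\[
  d^{m_0}-d^{m_{\tau(0)}}\in D.
\]
Since $m_{\tau(0)}\ne m_0$, this says that $m_0\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:main}$]
Suppose that $r+1$ orbit points super-span $L\ne\PP^n$. Then $r\le n$,
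and each of the points is in the span of the other $r$, so all of them
belong to $S$. Thus $L$ is spanned by at most $n$ points of $S$. There
are at most $(\#S)^n$ such subspaces, and this number is bounded by
Theorem~\ref{theorem:points}.
\end{proof}

\begin{remark}
The proof gives an explicit constant. Put $N=(n+1)!$. For $1\le s<N$ we
have $(6s)^{3s}(sn+1)\le(6N)^{3N-1}$, and therefore
\[
  \#S\le N^2\exp\bigl((6N)^{3N-1}\bigr)\le\exp\bigl(2(6N)^{3N-1}\bigr).
\]
So the number of proper exceptional subspaces, of all dimensions
together, is at most $\exp\bigl((6N)^{3N}\bigr)$.
\end{remark}

\section{The number of orbit points on a linear subspace}
\label{section:intersection}

\begin{proof}[Proof of Corollary~$\ref{corollary:main}$]
Take $S$ to be the set of exceptional points, whose size is bounded by
Theorem~\ref{theorem:points}. In a dependent set of at most $n+1$ orbit
points, some point lies in the span of the others, and so belongs to
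$S$. This proves~(a). If $L\ne\PP^n$, then $\dim L+2\le n+1$, and any
$\dim L+2$ points of $L$ are dependent. By~(a), $L$ contains at most
$\dim L+1$ points of $\Orbit_\phi(P)\smallsetminus S$, which
proves~(b).
\end{proof}

\section{Orbits with multiplicative relations}
\label{section:relations}

Silverman and Viray asked what remains true when the coordinates of $P$
satisfy multiplicative relations, and they treated the dense orbits on
the quadric $z_0z_1=z_2z_3$ by a separate case analysis
\cite[Proposition~6.3]{SV}. Finding the indices one at a time also
works in this situation, and gives a general result.

\begin{theorem}
\label{theorem:relations}
Suppose that no ratio $\alpha_i/\alpha_j$ with $i\ne j$ is a root of
unity. Then $\#S$ is bounded. Consequently the conclusions of
Theorem~$\ref{theorem:main}$ and Corollary~$\ref{corollary:main}$ hold
for $P$.
\end{theorem}

The exponent of $\alpha_0$ in a monomial is no longer well defined. We
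replace it by a weight and use the familiar method of isolating a
leading term. The $\alpha_j$ generate a group $G$, and by hypothesis
they have distinct images in the finitely generated free abelian group
$G/G_{\mathrm{tors}}$. Hence there is a homomorphism $w:G\to\ZZ$ for
which the integers $w_j=w(\alpha_j)$ are distinct. We number the
coordinates so that
\[
  w_0<w_1<\cdots<w_n.
\]
Theorem~\ref{theorem:ESS} will be needed only in the following standard
weak form.

\begin{lemma}
\label{lemma:weak}
Let $\Gamma\subset K^*$ be a subgroup of finite rank $\rho$, and let
$a_1,\ldots,a_t\in K$. There is a set $E\subset\Gamma$, of size at most
a constant depending only on $t$ and $\rho$, such that every solution
of $a_1x_1+\cdots+a_tx_t=1$ in $\Gamma^t$ has a coordinate in $E$.
\end{lemma}

\begin{proof}
Given a solution, a shortest subsum equal to $1$ has nonzero
coefficients and is nondegenerate. Apply Theorem~\ref{theorem:ESS} to
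each of the fewer than $2^t$ equations that can arise in this way, and
let $E$ consist of the coordinates of their nondegenerate solutions.
\end{proof}

\begin{lemma}
\label{lemma:next}
Let $P$ be as in Theorem~$\ref{theorem:relations}$, let
$W\subset K^{n+1}$ be a vector subspace, and let
$1\le s\le n+1-\dim W$. There is a set $M(W,s)$ of bounded size with
the following property. If $0\le m_1<\cdots<m_s$ and
$v_{m_1},\ldots,v_{m_s}$ are linearly dependent modulo $W$, then some
$m_i$ lies in $M(W,s)$.
\end{lemma}

\begin{proof}
Gaussian elimination provides indices $j_1<\cdots<j_s$ and linear forms
\[
  \ell_i(z)=\sum_{j=0}^{j_i}c_{i,j}z_j,\qquad c_{i,j_i}=1
  \qquad(1\le i\le s)
\]
that vanish on $W$. Fix these forms. Let $m_1,\ldots,m_s$ be as in the
statement, and write $k_i=d^{m_i}$. Then
\begin{equation}
  \label{eqn:detW}
  0=\det\bigl(\ell_i(v_{m_h})\bigr)_{1\le i,h\le s}
   =\sum_{\sigma,f}\Bigl(\sgn(\sigma)\prod_{i=1}^s c_{i,f(i)}\Bigr)
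      u_{\sigma,f},
  \qquad
  u_{\sigma,f}=\prod_{i=1}^s\alpha_{f(i)}^{k_{\sigma(i)}}.
\end{equation}
Here $\sigma$ runs over the permutations of $\{1,\ldots,s\}$, and $f$
over the integer-valued functions on this set with $0\le f(i)\le j_i$.
Let $u_*$ be the monomial with $\sigma=\id$ and $f(i)=j_i$ for all $i$.
Its coefficient is $1$. For every other pair $(\sigma,f)$ we have
$w(u_{\sigma,f})<w(u_*)$. Indeed,
\[
  \sum_i w_{f(i)}k_{\sigma(i)}
  \le\sum_i w_{j_i}k_{\sigma(i)}
  \le\sum_i w_{j_i}k_i.
\]
The first inequality is strict unless $f(i)=j_i$ for all $i$, because
the $k_i$ are positive. The second is the rearrangement inequality for
two strictly increasing sequences, and is strict unless $\sigma=\id$.

Dividing~\eqref{eqn:detW} by $-u_*$ gives an equation as in
Lemma~\ref{lemma:weak}, whose unknowns are the remaining ratios
$u_{\sigma,f}/u_*\in G$. It has a bounded number of terms, and its
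coefficients do not depend on the $m_i$. So one of these ratios lies in
a set $E\subset G$ that has bounded size and does not depend on the
$m_i$. Applying $w$ to that ratio yields
\[
  b_1d^{m_1}+\cdots+b_sd^{m_s}=e,
\]
where each $b_i$ is a difference of two of $w_0,\ldots,w_n$, and where
$e\in w(E)$ is nonzero. There are at most $(n+1)^{2s}\#E$ equations of
this form. Divide each by its right-hand side and apply
Lemma~\ref{lemma:weak} to it, with $\Gamma$ generated by $d$. We may
take $M(W,s)$ to be the set of $m$ such that $d^m$ lies in one of the
resulting sets.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:relations}$]
Call a set $C$ of nonnegative integers a \emph{circuit} if
$(v_m)_{m\in C}$ is a minimal linearly dependent family. Fix
$q\le n+1$, let $C$ be a circuit with $q$ elements, and let
$I\subsetneq C$. The span $W_I$ of $(v_m)_{m\in I}$ has dimension
$\#I$, and the $q-\#I$ vectors indexed by $C\smallsetminus I$ are
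dependent modulo $W_I$. By Lemma~\ref{lemma:next}, $C\smallsetminus I$
meets $M(W_I,q-\#I)$, a set determined by $I$ and $q$.

Thus $C$ can be built from the empty set in $q$ steps, with a bounded
number of choices at each step. It follows that the number of circuits
with at most $n+1$ elements is bounded. If $\phi^m(P)$ is exceptional,
then $m$ belongs to such a circuit, so $\#S$ is bounded. This is the
only property of $P$ that was used to deduce
Theorem~\ref{theorem:main} and Corollary~\ref{corollary:main}.
\end{proof}

\begin{remark}
For an infinite orbit, the hypothesis of
Theorem~\ref{theorem:relations} is necessary for $S$ to be finite.
Indeed, if $\alpha_i/\alpha_j$ is a root of unity for some $i\ne j$,
then the orbit lies on finitely many hyperplanes $z_i=\zeta z_j$. One
of them contains infinitely many orbit points, and the argument of
Section~\ref{section:intersection} shows that $S$ is infinite. The
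example in \cite[Proposition~6.1]{SV} is of this kind. An orbit that is
Zariski dense in the quadric $z_0z_1=z_2z_3$ does not lie on finitely
many hyperplanes. So Theorem~\ref{theorem:relations} contains
\cite[Proposition~6.3]{SV}, with a bound independent of $d$.
\end{remark}

\end{document}
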